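\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\epi}{Epi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\n}{N}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}_X}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
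\newcommand{\bz}{\mathbf{z}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[$4$-ranks of ray class groups]
{$4$-ranks of ray class groups of imaginary quadratic number fields:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11R11, 11R45, 11L40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pagano and Sofos on the distribution of
$4$-ranks and connecting maps of ray class sequences of imaginary quadratic
number fields. It needs neither the Siegel--Walfisz theorem nor the large sieve,
and it improves the error term in the mixed moments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd square-free integer $c\geq 1$, and write $S_3$ for the set of its
prime factors that are $3\md 4$. Suppose that every prime factor of $c$ is inert
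in the imaginary quadratic field $K$. The ray class group $\cl(K,c)$ maps onto
the class group $\cl(K)$, and the obstruction to lifting an element of
$(2\cl(K))[2]$ to $(2\cl(K,c))[2]$ is a linear map
\[
\delta_2(K):(2\cl(K))[2]\longrightarrow
G:=\prod_{l\in S_3}\F_{l^2}^{*2}/\F_{l^2}^{*4}.
\]
Pagano and Sofos determined its distribution \cite[Th.~1.4]{PS}. Put
$\eta_j:=\prod_{i=1}^{j}(1-2^{-i})$ for $0\leq j\leq\infty$.

\begin{theorem}[Pagano--Sofos]\label{t:intro}
Let $j\geq0$ and let $Y$ be a subspace of $G$. Order by absolute discriminant
the imaginary quadratic fields $K$ of odd discriminant in which every prime
factor of $c$ is inert. Those with $(2\cl(K))[2]\cong\F_2^j$ and
$\Im(\delta_2(K))=Y$ have density
\[
\frac{\eta_\infty}{\eta_j^2\,2^{j^2}}\cdot
\frac{\#\epi(\F_2^j,Y)}{\#\Hom(\F_2^j,G)}.
\]
\end{theorem}

For $c=1$ this is the theorem of Fouvry and Kl\"uners \cite{FK1,FK2} for odd
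negative discriminants. Our purpose is to give an elementary proof of
Theorem~\ref{t:intro} in the full generality of \cite[\S5]{PS}, where the primes
dividing $c$ may be split or inert and the discriminant may be confined to a
progression. This is Theorem~\ref{t:dist}. We also obtain the joint law of the
$4$-ranks of $\cl(K)$ and $\cl(K,c)$ (Theorem~\ref{t:ranks}) and the mixed
moments of $\delta_2(K)$ (Theorem~\ref{t:mixed}). For a moment of order $k$ the
error term in \cite{PS} is $O((\log X)^{-\beta})$ for every
$\beta<\min\{2^{-k},\phi(c)^{-1}\}$. Here every $\beta<1/4$ is allowed, and
every $\beta<1/2$ if $k=1$.

As in \cite{PS}, a moment is written as a sum of products of Legendre symbols
between the prime factors of the discriminant. The argument then differs in two
ways.

First, we look for cancellation only in symbols between two \emph{large} primes,
and for those H\"older's inequality and periodicity suffice. Symbols involving a
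small prime are what requires the Siegel--Walfisz theorem in \cite{FK2,PS}. We
never average them over the discriminant. They affect the main term only when
some non-principal real character $\psi$ equals $1$ at all the large prime
factors. To see that this is rare one needs an \emph{upper} bound for
$L(\sigma,\psi)$ near $\sigma=1$, and the trivial bound will do. The only facts
we use on the distribution of primes are the estimates of Chebyshev and Mertens.

Second, we count \emph{linearly independent} tuples in $(2\cl(K))[2]$. The terms
without cancellation are then parametrized by alternating matrices, and the zero
matrix gives the whole main term, which is $0$ or $1$. This is seen for one
discriminant at a time. There is no need to classify maximal unlinked sets of
indices, to equidistribute the factors of the discriminant in residue classes,
or to evaluate the resulting sums of signs, as is done in
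\cite[\S\S6.4--6.6]{PS} with the help of \cite[Lem.~18--26]{FK2}.

\subsection{Comparison with the literature}
The statements about ray class groups, and their translation into special
divisors, come from \cite{PS}; we reprove the translation for completeness. We
know of no other proof of these statements. The expansion of moments into
Legendre symbols is due to Heath-Brown \cite{HB} and Fouvry--Kl\"uners
\cite{FK2}.

The closest relative of our analytic argument is the work of Kane \cite{Ka} on
$2$-Selmer groups, which treats the symbols prime by prime and identifies the
surviving terms with a random matrix average. Smith \cite[\S6]{Sm} proves that
R\'edei matrices equidistribute up to a permutation of the primes; see also
Watkins \cite{Wa}. Setting the small primes apart and discarding non-generic
discriminants are familiar steps in that method. Both approaches rely on the
distribution of primes in progressions to growing moduli. The main point of the
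present paper is that Lemma~\ref{l:means} can replace this input.

Coranks of random R\'edei matrices were found with Markov chains by Gerth
\cite{Ge} and Koymans--Pagano \cite{KP}. Counting independent tuples is dual to
counting surjections, and alternating matrices arise in the same way in Wood's
work on symmetric matrices \cite{Wo}. Such moments were computed for random
matrices $M$ with prescribed $M-M^{\top}$ by Gorokhovsky--Liu \cite{GL} and
Xu--Zhu \cite{XZ}, and \S\ref{s:diag} is a calculation of this kind. The former
paper concerns function fields, and the latter passes to number fields through
Smith's method. The $q$-binomial inversion in \S\ref{s:invert} is standard;
compare \cite{HB,XZ}. The two estimates of \S\ref{s:tools} are classical in
substance: bilinear bounds for real characters go back to Heilbronn \cite{He},
and for \eqref{e:mult} see \cite[Ch.~0]{HT}.

\subsection{Organization of the material}
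In \S\ref{s:special} we recall genus theory and the R\'edei form. In
\S\ref{s:main} we state the general theorems, compute $\delta_2(K)$, and
formulate a single result on special divisors, Theorem~\ref{t:special}. It is
proved in \S\ref{s:proof}, and the other theorems are deduced from it in
\S\ref{s:deduce}.

\begin{notation}
We fix coprime positive integers $a,q$ with $4c\mid q$ and $a\equiv3\md4$. The
letter $D$ denotes a square-free integer with $D>3$ and $D\equiv a\md q$, and
$K:=\Q(\sqrt{-D})$. For large $X$ there are $\gg X$ such $D\leq X$. We write
$\E$ for the average over them and put $\LL:=\log X$. Implied constants may
depend on $q$, on $\epsilon>0$ and on the order of the moment at hand. The
letters $l,p,p'$ denote primes. For an abelian group $C$ we write $2C$ for the
subgroup of squares, even when the group law is multiplication. Finally,
\[
\theta_1:=1/2,\qquad \theta_k:=1/4\quad(k\geq2).
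\]
\end{notation}

\section{Special divisors and the R\'edei form}\label{s:special}

Write $D=p_1\cdots p_r$ with $p_1<\dots<p_r$, and let $r_3$ be the number of
$p_\mu\equiv3\md4$; it is odd. Under multiplication modulo squares the positive
divisors of $D$ form a vector space, which we identify with $\F_2^r$ through
$x\mapsto b_x:=\prod_\mu p_\mu^{x_\mu}$. Thus $D$ corresponds to
$\one:=(1,\dots,1)$, and
\[
T:=\{x\in\F_2^r:x_r=0\}
\]
is a complement to $\langle\one\rangle$. Following \cite{PS}, call $b\mid D$
\emph{special} if each of $b$ and $D/b$ is a square modulo the other. Let
$V=V(D)$ be the set of special divisors lying in $T$.

For $b\mid D$ let $\mathfrak b$ be the ideal of $K$ with $\mathfrak b^2=(b)$. We
use two facts from Gauss's genus theory (see \cite[Ch.~2]{Le}). The map
$b\mapsto[\mathfrak b]$ is a homomorphism onto $\cl(K)[2]$ with kernel
$\{1,D\}$. The class of an ideal $\mathfrak a$ is a square if and only if the
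Hilbert symbol $(\n\mathfrak a,-D)_p$ is $1$ for all $p\mid D$. Now $(b,-D)_p$
equals $\leg bp$ if $p\nmid b$, and equals $(b,D/b)_p=\leg{D/b}{p}$ if
$p\mid b$. Hence $V$ is a subspace and $b\mapsto[\mathfrak b]$ gives
\begin{equation}\label{e:genus}
V\cong(2\cl(K))[2].
\end{equation}

Define $\lambda_{\mu\nu},\sigma_\mu\in\F_2$ by
$(-1)^{\lambda_{\mu\nu}}=\leg{p_\nu}{p_\mu}$ and
$(-1)^{\sigma_\mu}=\leg{-1}{p_\mu}$. Quadratic reciprocity says that
$\lambda_{\nu\mu}=\lambda_{\mu\nu}+\sigma_\mu\sigma_\nu$. The \emph{R\'edei
form} on $\F_2^r$ is
\begin{equation}\label{e:rho}
\rho(x,y):=\sum_{\mu\neq\nu}\lambda_{\mu\nu}(x_\mu+x_\nu)y_\mu
=\sum_{\mu<\nu}(x_\mu+x_\nu)
\big(\lambda_{\mu\nu}(y_\mu+y_\nu)+\sigma_\mu\sigma_\nu y_\nu\big).
\end{equation}

\begin{lemma}\label{l:redei}
We have $V=\{x\in T:\rho(x,y)=0\text{ for all }y\in T\}$. The form
$B(x,y):=\rho(x,y)+\rho(y,x)$ has rank at least $r_3-1$ on $T$.
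\end{lemma}

\begin{proof}
By \eqref{e:rho}, $B(x,y)=\sum_{\mu\neq\nu}\sigma_\mu\sigma_\nu x_\mu y_\nu$. On
the $r_3$ coordinates with $\sigma_\mu=1$ its matrix is the identity plus a
matrix of rank one, so its rank is at least $r_3-1$. As $r_3$ is odd,
$B(\cdot,\one)=0$, so the rank on $T$ is the same.

The coefficient of $y_\mu$ in $\rho(x,y)$ records the Legendre symbol modulo
$p_\mu$ of whichever of $b_x$, $D/b_x$ is prime to $p_\mu$. So $b_x$ is special
if and only if $\rho(x,\cdot)=0$. It is enough to test this on $T$, because
$\rho(x,\one)=\rho(\one,x)=0$.
\end{proof}

\section{Main theorems on ray class sequences}\label{s:main}

The ring $\mathcal O_K/c$ is isomorphic to $R:=\prod_{l\mid c}R_l$, where $R_l$
is $\F_l\times\F_l$ or $\F_{l^2}$ according as $-a$ is a square modulo $l$ or
not. Choose an isomorphism. It respects conjugation and the norm
$\n:R^*\to(\Z/c\Z)^*$. Since $D>3$, the ray class sequence reads
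\[
1\to R^*/\langle-1\rangle\to\cl(K,c)\to\cl(K)\to1.
\]
As in \cite{PS}, put $W_R:=(\Z/c\Z)^*R^{*2}/\langle-1\rangle$ and
\[
g_R:R^*\to W_R/2W_R,\quad\alpha\mapsto\alpha^2\n(\alpha),
\qquad G:=\Im(g_R).
\]

By genus theory, the ideals prime to $c$ with principal square are the
$(\alpha)\mathfrak b$ with $b\mid D$ and $\alpha\in K^*$ prime to $c$. So the
kernel of the surjection $2\cl(K,c)\to2\cl(K)$ consists of the classes of the
elements $\alpha^2b$, and it lies in $W_R$. One calls $K$ \emph{strongly of type
$R$} if this kernel equals $W_R$. That is the case whenever
\begin{equation}\label{e:generate}
\text{the prime factors of $D$ generate $(\Z/q\Z)^*$ modulo squares.}
\end{equation}
For $K$ strongly of type $R$, the snake lemma for squaring gives an exact
sequence
\begin{equation}\label{e:snake}
1\to W_R[2]\to(2\cl(K,c))[2]\to(2\cl(K))[2]
\xrightarrow{\ \delta_2(K)\ }W_R/2W_R.
\end{equation}
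Lemma~\ref{l:delta} will show that $\delta_2(K)$ takes values in $G$ and does
not depend on the chosen isomorphism. For $\chi$ in the dual group $\widehat G$
let $m_\chi(K):=\#\ker(\chi\circ\delta_2(K))$. If $K$ is not strongly of type
$R$, we set $m_\chi(K):=0$ and regard any condition on $\delta_2(K)$ as false.

\begin{theorem}\label{t:dist}
For every $j\geq0$ and every subspace $Y\subseteq G$, the proportion of
$D\leq X$ with $\rk_4\cl(K)=j$ and $\Im(\delta_2(K))=Y$ tends to
\[
\frac{\eta_\infty}{\eta_j^2\,2^{j^2}}\cdot
\frac{\#\epi(\F_2^j,Y)}{\#\Hom(\F_2^j,G)}.
\]
\end{theorem}

\begin{theorem}\label{t:ranks}
For all $j_1,j_2\geq0$, the proportion of $D\leq X$ with $\rk_4\cl(K)=j_1$ and
$\rk_4\cl(K,c)=j_2$ tends to
\[
\frac{\eta_\infty}{\eta_{j_1}^2\,2^{j_1^2}}\cdot
\frac{\#\{\phi\in\Hom(\F_2^{j_1},G):\rk\phi=\rk_2W_R-(j_2-j_1)\}}
{\#\Hom(\F_2^{j_1},G)}.
\]
\end{theorem}

Given non-negative integers $(k_\chi)_{\chi\in\widehat G}$, form a random subset
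of $\widehat G$ by including each $\chi$ independently with probability
$1-2^{-k_\chi}$, and let $\mathbb P_{(k_\chi)}(U)$ be the probability that it
spans $U$. Let $\mathcal N_2(n)$ be the number of subspaces of $\F_2^n$.

\begin{theorem}\label{t:mixed}
If $k:=\sum_\chi k_\chi\geq1$, then
\[
\E\Big[\prod_{\chi\in\widehat G}m_\chi(K)^{k_\chi}\Big]
=\sum_{U}\mathbb P_{(k_\chi)}(U)\,\mathcal N_2(k-\dim U)
+O(\LL^{-\theta_k+\epsilon}),
\]
where $U$ runs over the subspaces of $\widehat G$ of dimension at most $k$.
\end{theorem}

Apart from $\Q(\sqrt{-3})$, the fields of odd discriminant with
$\mathcal O_K/c\cong R$ make up finitely many of our families with $q=4c$. The
three theorems therefore hold for this larger family too, which is the setting
of \cite[Th.~5.1--5.4]{PS}.

\subsection{Computing \texorpdfstring{$\delta_2(K)$}{the connecting map}}

\begin{lemma}\label{l:delta}
There is a unique homomorphism $\gamma:(\Z/c\Z)^*\to G$ with
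$g_R=\gamma\circ\n$. It is surjective and $\gamma(a)=1$. If $K$ is strongly of
type $R$ and $b\mid D$ is special, then $\delta_2(K)([\mathfrak b])=\gamma(b)$.
\end{lemma}

\begin{proof}
In each $R_l$ the norm is surjective and every element of norm $1$ has the form
$\beta/\bar\beta=\beta^2/\n(\beta)$. So an $\alpha\in R^*$ of norm $1$ lies in
$W_R$, and $g_R(\alpha)=\alpha^2$ is trivial. This gives the surjection
$\gamma$. Moreover $\gamma(a)=g_R(\sqrt{-D})=-D^2$ is trivial.

If $b$ is special, then $(\alpha)\mathfrak b=\mathfrak h^2$ with $\alpha$ and
$\mathfrak h$ prime to $c$. The ray class of $\mathfrak h^2$ lifts
$[\mathfrak b]$ to $2\cl(K,c)$, and its square is the class of $\alpha^2b$.
Since $\n(\alpha)b=\n(\mathfrak h)^2$, the elements $b$ and $\n(\alpha)$ agree
modulo $(\Z/c\Z)^{*2}$. Hence
$\delta_2(K)([\mathfrak b])=\alpha^2b=g_R(\alpha)=\gamma(b)$ in $W_R/2W_R$.
\end{proof}

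To make $G$ explicit, put $W_l:=\F_l^*R_l^{*2}$, so that $W_R/2W_R$ is the
quotient of $\prod_lW_l/2W_l$ by $\langle-1\rangle$. By the argument just given,
the image $G_l$ of $\alpha\mapsto\alpha^2\n(\alpha)$ in $W_l/2W_l$ is generated
by the value at any $\alpha$ of non-square norm.
\begin{itemize}
\item If $l$ is inert, then $W_l=\F_{l^2}^{*2}$, and $-1\in2W_l$ because
$8\mid l^2-1$. The map is $\alpha\mapsto\alpha^{l+3}$. So $G_l$ is trivial for
$l\equiv1\md4$ and is $\F_{l^2}^{*2}/\F_{l^2}^{*4}$ for $l\equiv3\md4$.
\item If $l$ is split and $v$ is a non-residue, then $(v,1)$ is sent to the
non-square $(v^3,v)$, so $\#G_l=2$. For $l\equiv1\md4$ we have $-1\in2W_l$. For
$l\equiv3\md4$ the choice $v=-1$ shows that $-1$ generates $G_l$.
\end{itemize}
Let $n_1$ be the product of the inert $l\equiv3\md4$ and the split
$l\equiv1\md4$, and let $n_2$ be the product of the split $l\equiv3\md4$. Then
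$\gamma$ identifies $G$ with
\[
\frac{(\Z/n_1\Z)^*}{(\Z/n_1\Z)^{*2}}\times
\frac{(\Z/n_2\Z)^*}{\pm(\Z/n_2\Z)^{*2}}.
\]
Inserted in Theorem~\ref{t:ranks}, this gives the explicit law of
\cite[Th.~5.4]{PS}. If every $l$ is inert, then $\rk_2W_R$ is the number of
prime factors of $c$ and $G$ is the group of the introduction. Thus
Theorem~\ref{t:dist} contains Theorem~\ref{t:intro}, and Theorem~\ref{t:ranks}
contains \cite[Th.~1.1]{PS}.

\subsection{The statement on special divisors}
In view of \eqref{e:genus} and Lemma~\ref{l:delta}, we have to understand the
space $V$ together with the residues of its elements modulo $q$.

\begin{theorem}\label{t:special}
Let $k\geq1$ and let $\chi_1,\dots,\chi_k$ be real Dirichlet characters modulo
$q$ with $\chi_i(a)=1$. Put $\kappa:=1$ if they are all principal and
$\kappa:=0$ otherwise. Then
\begin{equation}\label{e:moment}
\E\Bigg[\sum_{\substack{b_1,\dots,b_k\in V\\ \textup{linearly independent}}}
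\chi_1(b_1)\cdots\chi_k(b_k)\Bigg]=\kappa+O(\LL^{-\theta_k+\epsilon}).
\end{equation}
Moreover, the $D$ that fail \eqref{e:generate} contribute
$O(\LL^{-1/2+\epsilon})$ to $\E[(\#V)^k]$. In particular they have density zero.
\end{theorem}

\section{Proof of the theorem on special divisors}\label{s:proof}

\subsection{Two elementary estimates}\label{s:tools}

\begin{lemma}\label{l:bilinear}
For $H>0$, $Z\geq4$ and any real numbers $\alpha_p,\beta_p\in[-1,1]$ we have
\[
\sum_{\substack{Z<p<p'\\ pp'\leq H}}\alpha_p\beta_{p'}\leg{p'}{p}\ll HZ^{-1/16}.
\]
\end{lemma}

\begin{proof}
For an integer $m>\sqrt Z-1$ let $P$ be the set of primes $p>Z$ between $m^2$
and $(m+1)^2$, so that $\#P\leq2m$. Put $N:=H/m^2$. The $p\in P$ contribute
nothing unless $N\geq m^2$. In that case, for $p\in P$, the sum over
$p<p'\leq H/p$ differs by $O(N/m)$ from
\[
F(p):=\sum_{m^2<p'\leq N}\beta_{p'}\leg{p'}{p}.
\]
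An integer is an ordered product of four primes in at most $24$ ways. Expanding
$F(p)^4$ and applying the Cauchy--Schwarz inequality, we get
\[
\sum_{p\in P}F(p)^4\leq24\sum_{n\leq N^4}\Big|\sum_{p\in P}\leg np\Big|
\leq24N^2\Bigg(\sum_{p,\tilde p\in P}\ \sum_{n\leq N^4}
\leg{n}{p\tilde p}\Bigg)^{1/2}.
\]
The innermost sum is at most $N^4$ if $p=\tilde p$. Otherwise it is at most
$p\tilde p\ll m^4$, since it vanishes over a full period. So the right side is
$\ll N^2(mN^4+m^6)^{1/2}\ll m^{1/2}N^4$, and H\"older's inequality gives
$\sum_{p\in P}|F(p)|\ll m^{7/8}N$. The $p\in P$ therefore contribute
$\ll m^{7/8}N+N\ll Hm^{-9/8}$. Now sum over $m$.
\end{proof}

\begin{lemma}\label{l:upper}
Let $H\geq2$. If $f$ is multiplicative, supported on square-free integers, and
$0\leq f(p)\leq C$ for all $p$, then
\begin{equation}\label{e:mult}
\sum_{n\leq H}f(n)\ll_C\frac{H}{\log H}\exp\Big(\sum_{p\leq H}\frac{f(p)}p\Big).
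\end{equation}
If $\psi$ is a non-principal real character modulo $m$, then, with an absolute
constant,
\begin{equation}\label{e:onesided}
\sum_{p\leq H}\frac{\psi(p)}p\leq\log\log m+O(1).
\end{equation}
\end{lemma}

\begin{proof}
For square-free $n\leq H$ we have $\log H\leq H/n+\sum_{p\mid n}\log p$. With
Chebyshev's bound this gives
\[
\log H\sum_{n\leq H}f(n)\leq\sum_{n\leq H}f(n)
\Big(\frac Hn+C\sum_{p\leq H/n}\log p\Big)
\ll_C H\prod_{p\leq H}\Big(1+\frac{f(p)}p\Big),
\]
whence \eqref{e:mult}. Next let $\sigma:=1+1/\log H$. Mertens' estimates give
$\sum_{p\leq H}(p^{-1}-p^{-\sigma})+\sum_{p>H}p^{-\sigma}\ll1$, so the sum in
\eqref{e:onesided} is $\log L(\sigma,\psi)+O(1)$. In the series
$L(\sigma,\psi)=\sum_n\psi(n)n^{-\sigma}$ the terms $n\leq m$ contribute at most
$1+\log m$, and the others contribute $O(1)$ by partial summation.
\end{proof}

\subsection{Exceptional discriminants}
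Put $Z:=\exp((\log\log X)^2)$. Then $Z$ grows faster than every power of $\LL$,
while $\log Z\ll\LL^\epsilon$. Call a prime \emph{small} if it is at most $Z$
and \emph{large} otherwise. Let $s$ and $t=r-s$ be the numbers of small and
large prime factors of $D$.

\begin{definition}
We call $D$ \emph{exceptional} if there are a divisor $d$ of $p_1\cdots p_s$ and
a real character $\chi$ modulo $q$, with $d>1$ or $\chi$ non-principal, such
that
\[
\chi(p)\leg pd=1\quad\text{for every large }p\mid D.
\]
Let $\mathcal E=\mathcal E(D)$ be $1$ if $D$ is exceptional and $0$ otherwise.
\end{definition}

\begin{lemma}\label{l:means}
For every fixed $k\geq0$ we have
\[
\E[2^{ks}]\ll\LL^{\epsilon},\qquad
\E[2^{ks-t}]\ll\LL^{-\frac12+\epsilon},\qquad
\E[2^{ks-r_3}]\ll\LL^{-\frac14+\epsilon},\qquad
\E[\mathcal E]\ll\LL^{-\frac12+\epsilon}.
\]
\end{lemma}

\begin{proof}
For the first three bounds apply \eqref{e:mult} with $f(p)=2^k$ at small primes
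and with $f(p)=1$, $\frac12$ and $\frac34+\frac14\leg{-1}p$ respectively at
large primes. In the third case use \eqref{e:onesided} with $m=4$.

For the last bound fix $\chi$ and $d$. As $d$ is square-free and prime to $q$,
the character $\psi:=\chi\cdot\leg{\cdot}{d}$ modulo $qd$ is non-principal. Take
$f(p)=1$ at small primes and $f(p)=(1+\psi(p))/2$ at large primes. If $D$ is
exceptional because of $(d,\chi)$, then $f(D/d)=1$. For $d\leq\sqrt X$,
Lemma~\ref{l:upper} with $H=X/d$ shows that the number of such $D\leq X$ is
\[
\ll\frac{X\log Z}{d}\Big(\frac{\log qd}{\log X}\Big)^{1/2}.
\]
For $d>\sqrt X$ the same bound holds, because that number is at most $X/d$. It
remains to sum over the $O(1)$ characters $\chi$ and over the square-free $d$
composed of small primes, for which
\[
\sum_d\frac{\log qd}{d}\leq\Big(\log q+\sum_{p\leq Z}\frac{\log p}p\Big)
\prod_{p\leq Z}\Big(1+\frac1p\Big)\ll(\log Z)^2.\qedhere
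\]
\end{proof}

H\"older's inequality with a large exponent now shows that, for $F\geq0$,
\begin{equation}\label{e:holder}
\text{if }\E[F^h]\ll_{h,\epsilon}\LL^\epsilon\text{ for every integer }h\geq1,
\text{ then }\E[F\mathcal E]\ll\LL^{-1/2+\epsilon}.
\end{equation}

\subsection{The off-diagonal terms}
Let $T_0:=\{x\in T:x_\mu=0\text{ for }\mu>s\}$, so that $\#T_0\leq2^s$ and
$\#(T/T_0)\geq2^{t-1}$. Let $\mathcal X$ be the set of tuples
$\bx=(x^1,\dots,x^k)\in T^k$ that are linearly independent \emph{modulo $T_0$}.
We first treat the following variant of the sum in \eqref{e:moment}:
\[
J(D):=\sum_{\bx\in\mathcal X\cap V^k}\ \prod_{i=1}^k\chi_i(b_{x^i}).
\]
By Lemma~\ref{l:redei} and orthogonality of characters,
\begin{equation}\label{e:expand}
J(D)=\frac1{(\#T)^k}\sum_{\bx\in\mathcal X}\sum_{\by\in T^k}w_D(\bx,\by),
\qquad
w_D(\bx,\by):=\prod_{i=1}^k\chi_i(b_{x^i})(-1)^{\rho(x^i,y^i)}.
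\end{equation}
By \eqref{e:rho},
\begin{equation}\label{e:w}
w_D(\bx,\by)=\pm\prod_{\mu<\nu}\leg{p_\nu}{p_\mu}^{e_{\mu\nu}},
\qquad
e_{\mu\nu}:=\sum_{i=1}^k(x^i_\mu+x^i_\nu)(y^i_\mu+y^i_\nu)\in\F_2,
\end{equation}
where the sign depends only on $\bx$, $\by$ and the residues of $p_1,\dots,p_r$
modulo $q$. Call $(\bx,\by)$ \emph{diagonal} if $e_{\mu\nu}=0$ whenever
$s<\mu<\nu\leq r$. Let $\Delta(D)$ be the contribution of the diagonal pairs to
\eqref{e:expand}.

\begin{lemma}\label{l:off}
We have $\E[J-\Delta]\ll\LL^{-1}$.
\end{lemma}

\begin{proof}
The sets $T$ and $\mathcal X$ and the notion of a diagonal pair depend on $D$
only through $r$ and $s$. Fix $r$, $s$ and a non-diagonal pair $(\bx,\by)$, and
choose $s<\mu<\nu$ with $e_{\mu\nu}=1$. To sum $w_D(\bx,\by)$ over the $D\leq X$
with these values of $r$ and $s$, write $D=mpp'$ with $p=p_\mu$ and $p'=p_\nu$.
Fix $m$ and the residues of $p$ and $p'$ modulo $q$.

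Apart from $Z<p<p'$ and $pp'\leq X/m$, each remaining condition involves only
one of $p$ and $p'$: the prime lies in its residue class, does not divide $m$,
and exceeds exactly $\mu-1$, respectively $\nu-2$, prime factors of $m$. In
\eqref{e:w} the only factor that depends on both primes is $\leg{p'}p$. So
Lemma~\ref{l:bilinear} bounds the sum over $p$ and $p'$ by $O(XZ^{-1/16}/m)$.

There are at most $(\#T)^{2k}$ pairs $(\bx,\by)$. The integer $m$ determines $r$
and $s$, and $\#T=2^{\omega(m)+1}$, where $\omega(m)$ is the number of prime
factors of $m$. Hence
\[
\E[J-\Delta]\ll Z^{-1/16}\sum_{\substack{m\leq X\\ \text{square-free}}}
\frac{2^{k\omega(m)}}m\ll Z^{-1/16}\LL^{2^k}\ll\LL^{-1}.\qedhere
\]
\end{proof}

\subsection{The main term}\label{s:diag}
Recall that a matrix over $\F_2$ is \emph{alternating} if it is symmetric with
zero diagonal. If $C$ is alternating, so is $PCP^\top$ for every $P$.

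\begin{lemma}\label{l:alt}
Let $\bx\in\mathcal X$. The pair $(\bx,\by)$ is diagonal if and only if
\[
y^i=z^i+\sum_{j=1}^kA_{ij}x^j\qquad(1\leq i\leq k)
\]
for some alternating $k\times k$ matrix $A$ and some $\bz\in T_0^k$. The pair
$(A,\bz)$ is then unique.
\end{lemma}

\begin{proof}
Let $M_\bx:=(x^i_\mu)$ and $M_\by:=(y^i_\mu)$, with rows indexed by $s<\mu<r$
and columns by $i$. The displayed condition says that $M_\by=M_\bx A$. Put
$C:=M_\bx M_\by^\top$. As $x^i_r=y^i_r=0$, we have
\[
e_{\mu r}=C_{\mu\mu}\quad(s<\mu<r),\qquad
e_{\mu\nu}=C_{\mu\mu}+C_{\nu\nu}+C_{\mu\nu}+C_{\nu\mu}\quad(s<\mu<\nu<r).
\]
So $(\bx,\by)$ is diagonal if and only if $C$ is alternating. This holds if
$M_\by=M_\bx A$ with $A$ alternating. Conversely, $M_\bx$ has a left inverse $P$
because $\bx\in\mathcal X$, and if $C$ is alternating then
$M_\by=C^\top P^\top=CP^\top=M_\bx(PCP^\top)$. Uniqueness follows from
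$A=PM_\by$.
\end{proof}

\begin{lemma}\label{l:diag}
For every $D$ we have
$\Delta(D)=\kappa+O\big(2^{ks}(2^{-t}+2^{-r_3}+\mathcal E)\big)$. If $k=1$, the
term $2^{-r_3}$ may be omitted.
\end{lemma}

\begin{proof}
Use Lemma~\ref{l:alt} to replace $\by$ by $(A,\bz)$, which takes $O(2^{ks})$
values. The proportion of $T^k$ lying outside $\mathcal X$ is at most
$2^k/\#(T/T_0)\ll2^{-t}$. Extending the sum over $\bx$ to all of $T^k$, we
obtain
\[
\Delta(D)=\sum_{A,\bz}\Gamma(A,\bz)+O(2^{ks-t}),\qquad
\Gamma(A,\bz):=\frac1{(\#T)^k}\sum_{\bx\in T^k}\prod_i\psi_i(x^i)
\prod_{i<j}(-1)^{A_{ij}B(x^i,x^j)}.
\]
Here $\psi_i(x):=\chi_i(b_x)(-1)^{\rho(x,z^i)}$ is a character of $\F_2^r$.

Suppose that some $A_{ij}=1$, which requires $k\geq2$. Fix all the vectors other
than $x^i$ and $x^j$. The sum over $x^i$ vanishes unless $B(\cdot,x^j)$ is one
particular linear form on $T$. By Lemma~\ref{l:redei} this happens for a
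proportion at most $2^{1-r_3}$ of the $x^j$. Hence
$|\Gamma(A,\bz)|\leq2^{1-r_3}$.

Now let $A=0$. We have $\psi_i(\one)=\chi_i(a)=1$. So $\Gamma(0,\bz)$ is $1$ if
every $\psi_i$ is trivial on all of $\F_2^r$, and is $0$ otherwise. By
\eqref{e:rho}, the value of $\psi_i$ at the basis vector belonging to a large
prime $p\mid D$ is $\chi_i(p)\leg pd$ with $d=b_{z^i}$. Thus, if $D$ is not
exceptional, $\psi_i$ is trivial exactly when $z^i=0$ and $\chi_i$ is principal.
Therefore $\sum_\bz\Gamma(0,\bz)=\kappa+O(2^{ks}\mathcal E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:special}]
Lemmas~\ref{l:means}, \ref{l:off} and \ref{l:diag}, together with
\eqref{e:holder} for $F=2^{ks}$, give
\begin{equation}\label{e:J}
\E[J]=\kappa+O(\LL^{-\theta_k+\epsilon}).
\end{equation}
If $D$ fails \eqref{e:generate}, then it is exceptional, with $d=1$. It is also
exceptional if $V\cap T_0$ contains a divisor $d>1$, since every large $p\mid D$
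then satisfies
\[
1=\leg dp=\leg{-1}p^{(d-1)/2}\leg pd.
\]
So for non-exceptional $D$ the space $V$ injects into $T/T_0$, and the sum in
\eqref{e:moment} equals $J(D)$. For every $D$ both are at most $(\#V)^k$ in
absolute value. Both assertions of the theorem will therefore follow from
\begin{equation}\label{e:tail}
\E[(\#V)^k\mathcal E]\ll\LL^{-1/2+\epsilon}.
\end{equation}

Let $n$ be the dimension of the image of $V$ in $T/T_0$, so that
$\#V\leq2^{s+n}$. Write $J_h$ for $J$ formed with $h$ principal characters. If
$n\geq h$, then $J_h\geq\prod_{i=0}^{h-1}(2^n-2^i)\geq2^{h(n-1)}$. Thus
$2^{hn}\ll_h1+J_h$ in all cases, and
\[
(\#V)^h\leq2^{2hs}+2^{2hn}\ll_h2^{2hs}+J_{2h}.
\]
By Lemma~\ref{l:means} and \eqref{e:J} we get $\E[(\#V)^h]\ll\LL^\epsilon$ for
every $h$. Now \eqref{e:holder} yields \eqref{e:tail}.
\end{proof}

\section{From the moments to the main theorems}\label{s:deduce}

View $\gamma$ as a surjection $(\Z/q\Z)^*\to G$. The characters of $G$ then
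become distinct real characters modulo $q$ that equal $1$ at $a$. By
\eqref{e:genus}, Lemma~\ref{l:delta} and the second part of
Theorem~\ref{t:special}, it suffices to prove Theorems~\ref{t:dist}
and~\ref{t:mixed} with $\delta_2(K)$ replaced, for all $D$, by
$\gamma:V\to G$.

The proofs below work for any surjection $\gamma$ from $(\Z/q\Z)^*$ to an
elementary abelian $2$-group with $\gamma(a)=1$. So they also give the results
on special divisors in \cite[Th.~5.6--5.7]{PS}.

\subsection{The mixed moments}

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
Let $\chi_1,\dots,\chi_k$ be a list in which each $\chi\in\widehat G$ occurs
$k_\chi$ times. The quantity to be averaged is
\[
\prod_{i=1}^k\sum_{b\in V}\frac{1+\chi_i(b)}2
=2^{-k}\sum_{I\subseteq\{1,\dots,k\}}\ \sum_{b_1,\dots,b_k\in V}\
\prod_{i\in I}\chi_i(b_i).
\]
Fix $I$ and define $\Phi:\F_2^k\to\widehat G$ by
$\Phi(\xi):=\prod_{i\in I}\chi_i^{\xi_i}$. Its image is
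$U_I:=\langle\chi_i:i\in I\rangle$.

Sort the tuples $(b_i)$ by the annihilator $\Lambda\subseteq\F_2^k$ of their
space of linear relations. If $\xi^1,\dots,\xi^n$ is a basis of $\Lambda$, the
tuples belonging to $\Lambda$ are given, once each, by
$b_i=\prod_jv_j^{\xi^j_i}$ with $v_1,\dots,v_n\in V$ linearly independent, the
product being taken in $V$. For such a tuple,
$\prod_{i\in I}\chi_i(b_i)=\prod_j\Phi(\xi^j)(v_j)$. By \eqref{e:moment}, up to
$O(\LL^{-\theta_k+\epsilon})$ these tuples contribute on average $1$ if
$\Lambda\subseteq\ker\Phi$ and $0$ otherwise; for $\Lambda=0$ this is trivial.
The main term is therefore
\[
2^{-k}\sum_I\mathcal N_2(k-\dim U_I).
\]
Finally, for uniformly random $I$ the characters $\chi$ occur in
$\{\chi_i:i\in I\}$ independently with probabilities $1-2^{-k_\chi}$. So $U_I$
has the law $\mathbb P_{(k_\chi)}$.
\end{proof}

\subsection{The distribution}\label{s:invert}
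For integers $m,n\geq0$ put
$u_m(n):=\prod_{i=0}^{m-1}\frac{2^n-2^i}{2^{i+1}-1}$. We use the $q$-binomial
theorem and its limiting form, due to Euler:
\begin{equation}\label{e:euler}
\sum_{m\geq0}u_m(n)z^m=\prod_{i=0}^{n-1}(1+2^iz),\qquad
\sum_{m\geq0}\frac{z^m}{\prod_{i=1}^m(2^i-1)}=\prod_{i\geq1}(1+2^{-i}z).
\end{equation}
We claim that for all $M,n\geq0$,
\begin{equation}\label{e:bonf}
\Big|1_{n=0}-\sum_{m=0}^M(-1)^mu_m(n)\Big|\leq u_M(n).
\end{equation}
This is clear for $n=0$. For $n\geq1$ the complete alternating sum is $0$ by
\eqref{e:euler}. The ratio $u_{m+1}(n)/u_m(n)$ decreases for $0\leq m\leq n$, so
the terms first increase and then decrease. Before the maximum, the partial sum
is bounded by its last term. After it, the tail is bounded by its first term.
This proves \eqref{e:bonf}.

\begin{proof}[Proof of Theorem~\ref{t:dist}]
Let $N_m=N_m(D)$ be the number of linearly independent tuples
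$(b_1,\dots,b_{j+m})$ in $V$ such that $\gamma(b_1),\dots,\gamma(b_j)$ span $Y$.
Expanding the last condition in characters of $G^j$, we see from
\eqref{e:moment} that for every $m\geq0$,
\[
\lim_{X\to\infty}\E[N_m]=\pi:=\frac{\#\epi(\F_2^j,Y)}{\#\Hom(\F_2^j,G)}.
\]
Let $F(D)$ be $1$ if $\dim V=j$ and $\gamma(V)=Y$, and $0$ otherwise. Put
$\tau_m:=2^{-jm}/\prod_{i=1}^m(2^i-1)$. If $\dim V=j+n$ with $n\geq0$, then
$N_m=N_0\prod_{i=0}^{m-1}(2^{j+n}-2^{j+i})$, and so
\[
N_0\,u_m(n)=\tau_mN_m,\qquad N_0\,1_{n=0}=\#\GL_j(\F_2)\,F.
\]
Multiplying \eqref{e:bonf} by $N_0$ gives
\[
\Big|\#\GL_j(\F_2)\,F-\sum_{m=0}^M(-1)^m\tau_mN_m\Big|\leq\tau_MN_M.
\]
This also holds if $\dim V<j$, when every term is zero. Average over $D$, let
$X\to\infty$ and then let $M\to\infty$. By \eqref{e:euler},
\[
\#\GL_j(\F_2)\lim_{X\to\infty}\E[F]=\pi\sum_{m\geq0}(-1)^m\tau_m
=\pi\,\frac{\eta_\infty}{\eta_j}.
\]
Since $\#\GL_j(\F_2)=2^{j^2}\eta_j$, the theorem follows.
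\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ranks}]
Outside a set of density zero, $K$ is strongly of type $R$, and \eqref{e:snake}
gives
\[
\rk_4\cl(K,c)=\rk_2W_R+\rk_4\cl(K)-\dim\Im(\delta_2(K)).
\]
Sum Theorem~\ref{t:dist}, with $j=j_1$, over the subspaces $Y$ of dimension
$\rk_2W_R-(j_2-j_1)$.
\end{proof}

\end{document}
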